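\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OQ}{\Omega^{\Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}

\title{Cobordisms of rational homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combinatorial Pontrjagin classes are defined for all polyhedral rational homology manifolds. We compute the oriented cobordism ring of these spaces. It vanishes in dimensions not divisible by $4$. In dimension $4$ it is $\Z\oplus\Theta$, where $\Theta$ is the rational homology cobordism group of $3$-spheres. In dimension $4k\ge 8$ a cobordism class is determined by the Witt class of the intersection form and by rational characteristic numbers. These numbers involve the Pontrjagin classes and one more class, with coefficients in $\Theta\otimes\Q$. The signature formula is the only relation between the invariants. As applications we classify rational local formulae and solve Steenrod's problem for rational homology manifolds.
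\end{abstract}

\section{Introduction}

The construction of combinatorial Pontrjagin classes by Thom~\cite{T} and by Rokhlin and Schwarz~\cite{RSch} needs only that the links of simplices have the rational homology of spheres. Polyhedra with this property are called rational homology manifolds. They include all oriented orbifolds. For smooth manifolds, cobordism theory tells us which characteristic numbers exist, which values they take, and when a manifold bounds. We answer the same three questions for rational homology manifolds. We begin by recalling what is known for neighbouring classes of spaces.

For combinatorial manifolds, A.~A.~Gaifullin~\cite{G1}, improving a result of N.~Levitt and C.~Rourke~\cite{LR}, showed that the rational cycles given by universal functions of links represent exactly the polynomials in the Pontrjagin classes. In~\cite{G2} he showed that, for manifolds with a prescribed class of singularities, such local formulae modulo coboundaries are the rational cobordism invariants. This leaves the cobordism groups to be computed.

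For integral homology manifolds there is a single obstruction to resolving the singularities. It lies in codimension $4$ (M.~Cohen~\cite{C}, D.~Sullivan~\cite{S1}), and it accounts for the whole difference between the corresponding bundle theory and the PL one (N.~Martin~\cite{M}). Bordisms of integral ANR homology manifolds were studied by H.~Johnston and A.~Ranicki~\cite{JR}. For the much larger class of Witt spaces, P.~Siegel~\cite{Si} proved that the only cobordism invariant in positive dimensions is the class of the intersection form in the Witt group $W(\Q)$.

Rational homology manifolds lie between integral homology manifolds and Witt spaces. Nonsingular rational homology spheres were studied in~\cite{BLLV,A1}. Surgery and bundle theories with coefficients in subrings of $\Q$ were developed by F.~Quinn~\cite{Qu} and G.~Anderson~\cite{A2}. Sullivan~\cite[\S13]{S2} realized prescribed rational Pontrjagin classes on manifolds with one singular point. These works suggest the form of the cobordism ring after tensoring with $\Q$. As far as we know, the ring itself has not been computed. The difficulty is that links may have arbitrary torsion. So there is no Thom isomorphism with finite coefficients, and the singular strata can be arbitrarily complicated.

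In section 2 we state the results and construct the ambient spaces that replace a classifying space. In section 3 we prove two facts. First, every cobordism class of finite order contains a rational homology manifold with zero characteristic classes. Second, in dimension at least $5$ such a manifold is cobordant to a rational homology sphere as soon as its Witt class vanishes. A rational homology sphere bounds its cone, so these facts determine the torsion. They also give the rational computation, by induction on the dimension. Our surgery goes simplex by simplex. This idea comes from the theory of mock bundles~\cite{BRS} and from stratified surgery~\cite{BQ}.

The answer is expressed through the group $\Theta$, whose structure we do not determine. It is countable and has infinite rank~\cite{L}. Its torsion affects the cobordism ring only in dimension~$4$.

{\bf Terminology and notation.} We work in the PL category~\cite{RS}. Homology and cohomology are rational unless other coefficients are shown. A {\it $\Q$-manifold} of dimension $n$ is a compact oriented polyhedron $M$ with a collared subpolyhedron $\partial M$ such that every point of $\Int M=M\setminus\partial M$ has the local homology of $\mathbb R^n$. It is {\it closed} if $\partial M=\emptyset$. A {\it $\Q$-sphere} is a closed $\Q$-manifold with the homology of a sphere of the same dimension. Links of interior simplices are $\Q$-spheres, and the cone over a $\Q$-sphere is a $\Q$-manifold. The word ``manifold'' alone means a PL manifold. The $\Q$-spheres of dimension at most $2$ are standard. Hence the set $\Sing M$ of non-manifold points has codimension at least $4$. For open subsets $N\subset O\subset\Int M$ we have the duality $H_i(O,N)\cong H_c^{n-i}(O\setminus N)$. The group of closed $n$-dimensional $\Q$-manifolds modulo boundaries is denoted by~$\OQ_n$.

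\section{Characteristic numbers}

\subsection{Main definitions and results}

Let $Y$ be a $\Q$-manifold of dimension $n+k$. A {\it framed submanifold} of $Y$ is a closed $n$-dimensional $\Q$-manifold $X$ with an orientation preserving embedding $X\times D^k\subset\Int Y$. A PL map $f:Y\to S^k$ is {\it transverse} to a point $y$ if it is a trivial bundle over a neighbourhood of $y$. Such points form an open dense set, even if the trivialization is required to respect finitely many given subpolyhedra. We use the following form of the Pontrjagin--Thom construction, see~\cite{T} and~\cite[\S20]{MS}.

\smallskip
\noindent(F1) Transverse preimages of points $y\ne *$ under maps $(Y,\partial Y)\to(S^k,*)$ are framed submanifolds, and all framed submanifolds arise in this way. Homotopic maps give submanifolds joined by a framed cobordism in $Y\times[0,1]$.

\smallskip
\noindent(F2) For $k\ge n+2$ this defines a homomorphism $\pi^k(Y,\partial Y)\to\OQ_n$. By Serre's theorem~\cite{Se}, the fundamental class of the preimage gives an isomorphism $\pi^k(Y,\partial Y)\otimes\Q\cong H_n(Y)$. Thus every class in $H_n(Y)$ has a positive multiple represented by a framed submanifold. If framed submanifolds satisfy $[X]=q[X']$ in $H_n(Y)$ for an integer $q$, then $X-qX'$ has finite order in $\OQ_n$.

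\smallskip
The Hirzebruch class $L(Y)\in H^*(Y)$ is defined by the equalities $\langle L(Y),[X]\rangle=\sign X$ for all framed submanifolds $X\subset Y\times D^r$ and all $r$. Write
$$
\log L(Y)=\ell_1(Y)+\ell_2(Y)+\cdots,\qquad \ell_i(Y)\in H^{4i}(Y).
$$
Polynomials in the $\ell_i$ are the same as polynomials in the rational Pontrjagin classes.

Let $\Theta$ be the group of $3$-dimensional $\Q$-spheres modulo rational homology cobordism. We have $[\Sigma_1]+\dots+[\Sigma_r]=0$ in $\Theta$ if and only if $\Sigma_1\sqcup\dots\sqcup\Sigma_r$ bounds a manifold with the homology of $S^4$ with $r$ holes. Triangulate $Y$ and consider the chain
$$
\sum_{\sigma\not\subset\partial Y,\ \operatorname{codim}\sigma=4}[\Lk\sigma]\,\sigma \eqno(1)
$$
with coefficients in $\Theta$. The link of an interior simplex of codimension $5$ is a $4$-dimensional $\Q$-sphere. Deleting small neighbourhoods of its vertices, we see that the classes of their links add up to zero. Hence (1) is a cycle modulo $\partial Y$. It is unchanged by subdivision. Denote by $\theta(Y)\in H^4(Y;\Theta\otimes\Q)$ the class dual to it. This is the rational analogue of the obstruction in~\cite{C,S1}.

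Consider the graded algebra
$$
A=\Q[u_1,u_2,\ldots]\otimes\Sym(\Theta\otimes\Q),\qquad \deg u_i=4i,\quad\deg\Theta=4.
$$
Let $\varepsilon:A\to\Q$ be the algebra homomorphism with $\varepsilon(u_i)=1$ and $\varepsilon(\Theta\otimes\Q)=0$. Put $I_n=A_n\cap\ker\varepsilon$. Define
$$
c(Y)=\theta(Y)+\sum_i\ell_i(Y)u_i\in H^*(Y;A).
$$

\begin{propos}\label{natural}
The class $c$ is preserved by restriction along codimension zero embeddings, and $c(Y_1\times Y_2)=c(Y_1)\times 1+1\times c(Y_2)$. Hence it is preserved by restriction to the boundary, to framed submanifolds, and to framed cobordisms.
\end{propos}

\begin{proof}
The first claim is clear from the definitions. The class $L$ is multiplicative because the signature is multiplicative and products of framed submanifolds span the homology of a product. Outside a set of codimension $5$, the singular points of $Y_1\times Y_2$ are those with exactly one singular coordinate. So the cycle (1) of the product is the sum of the cycles coming from the two factors.
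\end{proof}

For a closed $n$-dimensional $\Q$-manifold $M$, all characteristic numbers are collected in the element
$$
\ch M=\langle\exp c(M),[M]\rangle\in A_n.
$$
By Proposition~\ref{natural}, $\ch:\OQ_*\to A$ is a ring homomorphism. By the definition of $L$, we have $\varepsilon(\ch M)=\sign M$. If $n=4k$, let $w(M)\in W(\Q)$ be the class of the intersection form on $H_{2k}(M)$. It is a cobordism invariant by duality. For other $n$ put $w(M)=0$. Recall that the kernel of $\sign:W(\Q)\to\Z$ is $\bigoplus_pW(\mathbb F_p)$, a group of exponent~$4$~\cite{MH}.

\begin{theorem}\label{main}
1) $\OQ_n=0$ if $n$ is not divisible by $4$.\\
2) $\OQ_0\cong\Z$ and $\OQ_4\cong\Z\oplus\Theta$.\\
3) For $n=4k\ge8$, the invariants $\ch$ and $w$ give an isomorphism
$$
\OQ_n\cong\{(a,w)\in A_n\oplus W(\Q)\ :\ \varepsilon(a)=\sign w\}.
$$
\end{theorem}

Both invariants are multiplicative, so the theorem also describes the ring structure.

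\begin{corr}
For $k\ge2$ we have $\OQ_{4k}\cong W(\Q)\oplus I_{4k}$. Every homomorphism $\OQ_{4k}\to\Z$ is a multiple of the signature.
\end{corr}

\begin{proof}
The map $w$ is onto, and its kernel $I_{4k}$ is divisible.
\end{proof}

Let $\mathcal T^n$ be the space of rational functions $f$ on isomorphism classes of triangulated $(n-1)$-dimensional $\Q$-spheres such that $f(-\Sigma)=-f(\Sigma)$. Put $(\delta f)(\Sigma)=\sum_vf(\Lk v)$. This is the complex of~\cite{G1} with $\Q$-spheres in place of combinatorial spheres. Its cocycles are the {\it local formulae}.

\begin{corr}
For $n>0$ we have $H^n(\mathcal T^*)\cong\Hom(A_n,\Q)$. A local formula $f$ corresponds to the linear function $\varphi$ such that $\sum_vf(\Lk v)=\varphi(\ch K)$ for all closed triangulated $n$-dimensional $\Q$-manifolds $K$.
\end{corr}

\begin{proof}
By~\cite[\S3]{G2}, summation over vertices identifies $H^n(\mathcal T^*)$ with $\Hom(\OQ_n,\Q)$. By Theorem~\ref{main} and Proposition~\ref{low} below, $\ch$ identifies $\OQ_n\otimes\Q$ with $A_n$.
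\end{proof}

Maps of $\Q$-manifolds to a space $K$ define bordism groups $\OQ_n(K)$. Denote connective real $K$-homology by $ko_*$.

\begin{theorem}\label{steenrod}
For a finite complex $K$ there is a natural isomorphism
$$
\OQ_n(K)[\tfrac12]\cong ko_n(K)[\tfrac12]\oplus H_{n-4}(K;\Theta[\tfrac12])\oplus\bigoplus_{k\ge2}H_{n-4k}(K;I_{4k}).
$$
A class in $H_n(K;\Z)$ is the image of the fundamental class of a closed $\Q$-manifold if and only if its image in $H_n(K;\Z[\frac12])$ comes from $ko_n(K)[\frac12]$.
\end{theorem}

Theorem~\ref{main} is proved in sections 2.2--3.4, and Theorem~\ref{steenrod} in section 3.5.

\subsection{Low dimensions and generators of $A$}

\begin{propos}\label{low}
We have $\OQ_0=\Z$ and $\OQ_1=\OQ_2=\OQ_3=0$. The signature and the sum of the classes of the vertex links give an isomorphism $\OQ_4\to\Z\oplus\Theta$.
\end{propos}

\begin{proof}
In dimensions at most $3$, all $\Q$-manifolds are manifolds. In dimension $4$ the sum of the links is a cobordism invariant, by (1) applied to a cobordism. Every $3$-dimensional $\Q$-sphere bounds a manifold. Coning off the boundary and taking connected sums with $\pm\mathbb CP^2$, we realize all elements of $\Z\oplus\Theta$.

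Suppose both invariants of $M$ vanish. The links of the singular points of $M$ together bound a manifold with the homology of $S^4$ with holes. Coning them off gives a $\Q$-sphere $C$ with the same singularities as $M$. In the upper boundary of $(M\sqcup-C)\times[0,1]$, identify conical neighbourhoods of corresponding singular points. We obtain a cobordism from $M\sqcup-C$ to a $4$-manifold of signature zero. This manifold bounds by Rokhlin's theorem, and $C$ bounds its cone.
\end{proof}

Call a connected closed $\Q$-manifold of dimension $4i>0$ {\it primitive} if its class $c$ vanishes in degrees less than $4i$. In dimension $4$ this condition is empty.

Let $i\ge2$ and let $a\ne0$ be an integer. Pull back the tangent bundle of $S^{2i}$ by a self-map of degree $a$. Its Euler number is $2a$, so its sphere bundle is a $\Q$-sphere. Hence its Thom space $T_{i,a}$ is a closed $\Q$-manifold. The bundle is stably trivial, and the zero section spans the reduced homology of $T_{i,a}$ below the top degree. So $T_{i,a}$ is primitive, and
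$$
w(T_{i,a})=\langle2a\rangle,\qquad \ch T_{i,a}=(\sign a)\,u_i.\eqno(2)
$$
By {\it generators} of $A$ we mean the elements $u_i$ and $[\Sigma]\otimes1$. By (2) and the proof of Proposition~\ref{low}, every generator is the value of $\ch$ on a primitive $\Q$-manifold. In particular, the values of $\ch$ span $A$ over $\Q$.

\subsection{Extensions}

An {\it extension} of a $\Q$-manifold $Y$ is a $\Q$-manifold $Y'$ with an orientation preserving codimension zero embedding $Y\times D^r\subset Y'$. The class $c(Y')$ restricts to $c(Y)$, and framed submanifolds of $Y$ are framed submanifolds of $Y'$.

Suppose $X\times D^k\subset Y$ is a framed submanifold, $k>0$, and a disjoint union of $q>0$ copies of $X$ bounds $W$. Choose $q$ disjoint discs in $D^k$. They give an embedding $\partial W\times D^k\subset Y\times\{1\}$. Gluing $W\times D^k$ to $Y\times D^1$ along it, we obtain an extension of $Y$ in which $[X]=0$. We call this operation {\it attaching} $W$.

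\begin{propos}\label{thick}
Let $g:K\to Y$ be a map of a finite complex. For some $r$ there is a codimension zero $\Q$-manifold $Y'\subset Y\times D^r$ and a homotopy equivalence $K\to Y'$ whose composition with the projection to $Y$ is homotopic to $g$. If a subcomplex $X\subset K$ is mapped by $g$ identically onto a framed submanifold of $Y$, then $X$ can be made a framed submanifold of $Y'$.
\end{propos}

\begin{proof}
Put $X=\emptyset$ if it is not given. Regard $Y$ as a polyhedron in a Euclidean space. We may assume that $g(K)\subset\Int Y$, that $g$ is linear on simplices, and that $X$ is a full subcomplex. Let $h:K\to\mathbb R^r$ be linear on simplices, zero on $X$, and take the other vertices to short linearly independent vectors. The value of $h$ at a point determines its barycentric coordinates at the vertices outside $X$. The value of $g$ then determines the remaining ones. So $(g,h)$ is an embedding. Take for $Y'$ a regular neighbourhood of its image. Its frontier is bicollared, so it is a $\Q$-manifold.
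\end{proof}

Fix $n\ge5$. Put $V_1=\Q u_1\oplus(\Theta\otimes\Q)$ and $V_i=\Q u_i$ for $i\ge2$, and let
$$
B=\prod_{4i\le n}K(V_i,4i).
$$
The components of $c(Y)$ give a map $c:Y\to B$. Evaluating the exponential of the tautological class identifies $H_j(B)$ with $A_j$ for $j\le n$. Under this identification $c_*[X]=\ch X$ for each $j$-dimensional framed submanifold $X\subset Y$.

We shall prove the following statement by induction on $j$.

\smallskip
\noindent$(R_j)$ {\it If $M$ is a closed $j$-dimensional $\Q$-manifold and $\ch M=0$, then $M$ has finite order in $\OQ_j$.}

\smallskip
\noindent It holds for $j\le4$ by Proposition~\ref{low}.

\begin{propos}\label{telescope}
Assume $(R_j)$ for all $j<n$. Let $Y_0$ be a $\Q$-manifold of dimension at least $2n+5$. There is a sequence of extensions $Y_0\to Y_1\to\cdots$ with the following property. Let $\mathcal Y$ be its mapping telescope and $Z$ the homotopy fibre of $c:\mathcal Y\to B$. Then\\
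1) $Z$ is simply connected and $\pi_j(Z)\otimes\Q=0$ for $j<n$;\\
2) the image of $\pi_n(Z)\otimes\Q$ in $H_n(\mathcal Y)$ is the kernel of $c_*:H_n(\mathcal Y)\to H_n(B)$.
\end{propos}

\begin{proof}
The classes $c(Y_i)$ determine a unique class on $\mathcal Y$, since the coefficients are rational vector spaces. List all closed $\Q$-manifolds of dimension at most $n$ as $N_0,N_1,\ldots$. We obtain $Y_{i+1}$ from $Y_i$ by finitely many operations.

For $0<j<n$, the kernel of $H_j(Y_i)\to H_j(B)$ is spanned by finitely many framed submanifolds, by (F2). They have $\ch=0$, so by $(R_j)$ their multiples bound. Attach these null-cobordisms. The set $\Sing Y_i$ does not separate $Y_i$ locally. Hence generators of the fundamental groups of the components of $Y_i$ are represented by framed circles in the manifold part. Attach discs along them. Finally, add the product of $N_i$ and a disc as a disjoint summand, and attach arcs joining all the components.

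The telescope is simply connected. The map $c_*:H_j(\mathcal Y)\to H_j(B)$ is injective for $j<n$. It is surjective for $j\le n$ because the values of $\ch$ span $A$. Thus $H_j(B,\mathcal Y)=0$ for $j\le n$. The space $B$ is $3$-connected. By the relative Hurewicz theorem modulo torsion groups~\cite{Se}, $\pi_j(B,\mathcal Y)\otimes\Q$ vanishes for $j\le n$ and equals $H_{n+1}(B,\mathcal Y)$ for $j=n+1$. Both claims follow, since $\pi_j(Z)=\pi_{j+1}(B,\mathcal Y)$.
\end{proof}

\section{Computation of the cobordism groups}

Call a $\Q$-manifold $X$ {\it flat} if $c(X)=0$. In sections 3.1--3.3 we assume $n\ge5$ and put $m=\lfloor n/2\rfloor$.

\subsection{Elements of finite order}

\begin{propos}\label{torsion}
Every element of finite order in $\OQ_n$ is represented by a flat $\Q$-manifold.
\end{propos}

\begin{proof}
Let a multiple of $M$ bound. Attach the null-cobordism to the product of $M$ and a disc. Then $M$ is a framed submanifold of a $\Q$-manifold $Y$, and $[M]=0$ in $H_n(Y)$. We may assume that the codimension $k$ is odd and at least $5$. Let $f:(Y,\partial Y)\to(S^k,*)$ be the corresponding map. It induces zero in $H^k$. Therefore it lifts to a map $\tilde f:(Y,\partial Y)\to(F,*)$, where $t:F\to S^k$ is the homotopy fibre of $S^k\to K(\Q,k)$. The space $F$ is simply connected, and $\widetilde H_*(F)=0$ because $k$ is odd.

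Let $G$ be a topological group modelling $\Omega B$, and let $P\to Y$ be the principal $G$-bundle classified by $c$. In $P\times S^k$, collapse every fibre of $P\times\{*\}\to Y$ to a point. We get a bundle $\mathcal E\to Y$ with fibre $G_+\wedge S^k$. It has a base section, whose complement is $P\times(S^k\setminus *)$. Consider the projection
$$
\rho:\mathcal E\to Y\times S^k.
$$
Its homotopy fibre $\Phi$ is that of $G_+\wedge S^k\to S^k$. The groups $\widetilde H_*(G;\Z)$ are rational vector spaces, so the latter map is an isomorphism in homology modulo every prime. Hence $\Phi$ is simply connected and acyclic modulo every prime. Its homotopy groups are therefore rational vector spaces.

Let us lift $\mathrm{id}\times t:Y\times F\to Y\times S^k$ through $\rho$ up to homotopy, relative to the base section on $Y\times\{*\}$. The obstructions lie in the groups
$$
H^{i+1}(Y\times F,\,Y\times\{*\};\ \pi_i(\Phi)).
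$$
The coefficients are local systems of rational vector spaces pulled back from $Y$. Since $\widetilde H_*(F)=0$, these groups vanish, and the lift exists.

Composing it with $(\mathrm{id},\tilde f)$, we obtain $s:Y\to\mathcal E$ such that $\rho s=(h,f')$ is homotopic to $(\mathrm{id},f)$ relative to $\partial Y$. The map $s$ takes the open set $O=(f')^{-1}(S^k\setminus *)$ into $P\times(S^k\setminus *)$. So $h|_O$ lifts to $P$. As $h$ is homotopic to the identity, the map $c|_O:O\to B$ is null-homotopic. For a close PL approximation of $f'$, the transverse preimage of a point far from $*$ lies in $O$. This preimage is flat, and it is cobordant to $M$ by (F1).
\end{proof}

\subsection{Surgery}

We recall the facts about ordinary surgery that we need. Let $E$ be a compact connected manifold. Let $f:E\to S^k$ be transverse to $y$, compatibly with $\partial E$. Put $N=f^{-1}(y)$ and $d=\dim E-k$, and assume $d\ge0$ and $k\ge d+5$. The framing makes the inclusion $N\to E$ a normal map. The trace of any surgery on this map in $\Int N$ embeds in $E\times[0,1]$ by general position. It is framed there, since the codimension is in the stable range. So the surgery is realized by a homotopy of $f$ relative to $\partial E$. The following statements are in~\cite[Chapters 1 and 5]{W}.

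\smallskip
\noindent(S1) Finitely many surgeries make the pair $(E,N)$ $\lfloor d/2\rfloor$-connected. If $N$ is empty, we first add a small framed sphere.

\smallskip
\noindent(S2) If $d=2m+1\ge5$, any finite set of elements of $\pi_{m+1}(E,N)$ can be killed by surgeries on disjoint framed $m$-spheres.

\smallskip
\noindent(S3) If $d=2m\ge6$ and $N$ is simply connected, the same holds provided that all intersection numbers $\lambda(\alpha_i,\alpha_j)$ and self-intersection numbers $\mu(\alpha_i)$ of these elements vanish. For even $m$ we have $\lambda(\alpha,\alpha)=2\mu(\alpha)$ in $\Z$. For odd $m$ we have $\mu(2\alpha)=0$.

\begin{propos}\label{surgery}
Let $X$ be an $n$-dimensional framed submanifold of codimension $k\ge n+5$ in a $\Q$-manifold $Y$. Suppose that $\widetilde H_i(Y)=0$ for $i\le m$, that $Y\setminus\Sing Y$ is simply connected, and that $w(X)=0$. Then $X$ is joined to a $\Q$-sphere by a framed cobordism in $Y\times[0,1]$.
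\end{propos}

\begin{proof}
Let $f:(Y,\partial Y)\to(S^k,*)$ define $X$. We shall change $f$ by homotopies, and we keep the letter $X$ for the current preimage $f^{-1}(y)$. Put $S=\Sing Y$ and fix a triangulation of $Y$ in which $S$ and $\partial Y$ are subcomplexes.

{\it Step 1. Singular simplices.} Let $\sigma\subset S$ be a simplex not contained in $\partial Y$, of codimension $e\ge4$ in $Y$. For a generic $y$, the set $X_\sigma=\sigma\cap f^{-1}(y)$ is a manifold of dimension $n-e$. It is empty if $e>n$. We arrange that, for all $y$ in some nonempty open set $U$,
$$
(\sigma,X_\sigma)\ \text{ is }\ \lfloor(n-e)/2\rfloor\text{-connected whenever } e\le n.\eqno(3)
$$
Treat the simplices in order of increasing dimension. Suppose (3) holds on $U$ for those preceding $\sigma$. Choose $y\in U$ to which $f|_\sigma$ is transverse, compatibly with $\partial\sigma$, and apply (S1) to the manifold $\sigma$. The resulting homotopy is constant on $\partial\sigma$. So it extends to a homotopy on $Y$ which is constant on $\partial Y$ and on the preceding simplices, and which ends in a PL map. The new map $f|_\sigma$ is a trivial bundle near $y$. Hence (3) holds for $\sigma$ after $U$ is replaced with a small neighbourhood of $y$.

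{\it Step 2. The manifold part.} Choose a generic $y\in U$ and a PL function $\psi\ge0$ on $Y$ with zero set $S$. For small generic $\eta>0$, the set $E=\{\psi\ge\eta\}$ is a compact manifold, and $f|_E$ is transverse to $y$. Moreover, $E$ and $X_E=X\cap E$ are deformation retracts of $Y\setminus S$ and $X\setminus S$. Apply (S1) to make $(E,X_E)$ $m$-connected. This changes nothing outside $\Int E$. Since $m\ge2$, the manifold $X_E$ is now simply connected. After a small move of $y$, which preserves all these properties, $f$ is a trivial bundle over an open disc around $y$, compatibly with all the simplices of $S$. Let $N$ be the preimage of this disc.

{\it Step 3. Homology of $X$.} Put $D=n+k$ and $S_0=(S\cap\Int Y)\setminus N$. Consider the exact sequence in compactly supported cohomology for the closed subset $S_0\subset\Int Y\setminus N$. By duality it contains the segment
$$
H_i(E,X_E)\to H_i(Y,X)\to H_c^{D-i}(S_0).\eqno(4)
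$$
The skeleta filter $S_0$, with strata $\Int\sigma\setminus N$. Duality in the open simplex gives
$$
H_c^{D-i}(\Int\sigma\setminus N)\cong H_{i-e}(\sigma,X_\sigma).
$$
If $e\le n$, this group vanishes for $i\le\lfloor(n+e)/2\rfloor$ by (3). If $e>n$, it vanishes for $i\le n$. Since $e\ge4$, it always vanishes for $i\le m+1$. So the first map in (4) is onto for $i\le m+1$.

It follows that $H_i(Y,X)=0$ for $i\le m$, and hence $\widetilde H_i(X)=0$ for $i<m$. The relative Hurewicz theorem for $(E,X_E)$ and the equality $H_m(Y)=0$ show that both maps
$$
\pi_{m+1}(E,X_E)\otimes\Q\to H_{m+1}(Y,X)\to H_m(X)\eqno(5)
$$
are onto. Thus the remaining homology is carried by spheres in the manifold part.

{\it Step 4. The middle dimension.} Let $n=2m+1$. By (5), there are $\alpha_1,\ldots,\alpha_b\in\pi_{m+1}(E,X_E)$ mapping to a basis of $H_m(X)$. Apply (S2), and let $X_0$ be the complement in $X$ of the open tubes around the $b$ spheres. We have $H_i(X,X_0)=0$ for $i\le m$. The map $H_{m+1}(X)\to H_{m+1}(X,X_0)=\Q^b$ is given by intersection with the spheres, so it is onto by duality. Therefore $H_i(X_0)\cong H_i(X)$ for $i\le m$, and parallel copies of the spheres form a basis of $H_m(X_0)$.

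Let $n=2m$. The intersection form on $H_m(X)$ is either skew-symmetric or has zero Witt class. So there is a subspace $\Lambda$ with $\Lambda=\Lambda^\perp$. By (5), we can choose $\alpha_1,\ldots,\alpha_b$ mapping to a basis of $\Lambda$. After doubling them we can apply (S3). Define $X_0$ as before. Now $H_i(X,X_0)=0$ for $i<m$ and for $i=m+1$. The map $H_m(X)\to H_m(X,X_0)=\Q^b$ is onto, with kernel $\Lambda^\perp$. Therefore $\widetilde H_i(X_0)=0$ for $i<m$ and $H_m(X_0)\cong\Lambda$. Again parallel copies of the spheres form a basis of $H_m(X_0)$.

In both cases the result $X'$ of the surgeries is obtained from $X_0$ by attaching $(m+1)$-cells along this basis, and then $n$-cells. So $\widetilde H_i(X')=0$ for $i\le m$. By duality $X'$ is a $\Q$-sphere.
\end{proof}

\subsection{Completeness of the invariants}

\begin{propos}\label{flat}
Assume $(R_j)$ for all $j<n$. Let $X$ be a closed flat $n$-dimensional $\Q$-manifold with $w(X)=0$. Then $X$ bounds a flat $\Q$-manifold.
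\end{propos}

\begin{proof}
Apply Proposition~\ref{telescope} to $Y_0=X\times D^{n+5}$. Since $X$ is flat, the inclusion $X\to\mathcal Y$ lifts to $Z$. We extend the lift to a finite simply connected complex $K\supset X$ with $\widetilde H_i(K)=0$ for $i\le m$. First attach cells of dimensions $1$ and $2$ to make $X$ simply connected. The lift extends because $Z$ is simply connected. Now suppose that the first nonzero reduced homology group of the complex has degree $i\le m$. By the rational Hurewicz theorem it has a basis of spherical classes. Multiples of these spheres are null-homotopic in $Z$, so we attach $(i+1)$-cells along them and continue.

The map $K\to Z\to\mathcal Y$ is homotopic to a map $g:K\to Y_j$ which extends the inclusion of $X$, for some $j$. Since $\dim K\le n$, we have $g^*c(Y_j)=0$. Proposition~\ref{thick} gives a flat $\Q$-manifold $Y\simeq K$ containing $X$ as a framed submanifold of codimension at least $n+5$.

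Next we make the manifold part of $Y$ simply connected. Attach discs along framed circles generating $\pi_1(Y\setminus\Sing Y)$. We obtain an extension $Y'$ whose manifold part is simply connected. It is homotopy equivalent to the wedge of $Y$ and several $2$-spheres. Since the singular set has codimension at least $4$, duality gives $H_2(Y'\setminus\Sing Y')\cong H_2(Y')$. So a basis of $H_2(Y')$ is represented by embedded $2$-spheres in the manifold part. After doubling their classes we may assume that they are framed. Attach $3$-discs along them and call the result $Y''$. As $H_2(Y)=0$, the inclusion $Y\to Y''$ is a homology isomorphism. Hence $Y''$ is flat and satisfies the hypotheses of Proposition~\ref{surgery}.

We get a framed cobordism $V\subset Y''\times[0,1]$ from $X$ to a $\Q$-sphere $X'$. It is flat by Proposition~\ref{natural}. Let $W$ be the union of $V$ and the cone over $X'$. Then $\partial W=X$. The restriction $H^i(W)\to H^i(V)$ is injective for $i\le n$, so $c(W)$ vanishes in these degrees. After the closed components of $W$ are discarded, $H^{n+1}(W)=0$. Thus $W$ is flat.
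\end{proof}

\begin{propos}\label{rational}
The statement $(R_n)$ holds for all $n$.
\end{propos}

\begin{proof}
Let $n\ge5$ and assume $(R_j)$ for $j<n$. Let $\ch M=0$. Apply Proposition~\ref{telescope} to $Y_0=M\times D^{n+5}$. The class $[M]$ lies in the kernel of $c_*$. So for some $j$ and $q>0$ there is a map $g:S^n\to Y_j$ with $g_*[S^n]=q[M]$ and $g^*c(Y_j)=0$. Proposition~\ref{thick} gives a flat $\Q$-manifold $Y'\subset Y_j\times D^r$ homotopy equivalent to $S^n$.

By (F2), a positive multiple of $[S^n]$ is represented by a framed submanifold $X\subset Y'$. Then $X$ is flat, and $[X]=q'[M]$ in $H_n(Y_j\times D^r)$ for some integer $q'>0$. By (F2) again, $X-q'M$ has finite order in $\OQ_n$. Since $X$ is flat, $\sign X=0$, and so $4w(X)=0$. By Proposition~\ref{flat}, $4X$ bounds. Hence $M$ has finite order.
\end{proof}

In particular, Proposition~\ref{flat} holds for every $n\ge5$. Now suppose that $\ch M=0$ and $w(M)=0$. By Proposition~\ref{rational}, $M$ has finite order. By Proposition~\ref{torsion}, it is cobordant to a flat $\Q$-manifold, which bounds by Proposition~\ref{flat}. If $n$ is not divisible by $4$, both conditions hold automatically. Together with Proposition~\ref{low}, this proves claims 1 and 2 of Theorem~\ref{main} and the injectivity in claim~3.

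\subsection{Realization of the invariants}

\begin{propos}\label{divide}
Let $v_1,v_2$ be generators of $A$ with $\deg v_1+\deg v_2=4k$. For every integer $q>0$, the image of $\ch$ contains the element
$$
\frac1q\bigl(v_1v_2-\varepsilon(v_1v_2)u_k\bigr).\eqno(6)
$$
\end{propos}

\begin{proof}
Choose primitive $\Q$-manifolds $X_1,X_2$, of dimensions $d_1,d_2$, with $\ch X_i=v_i$. Plumb $X_1\times D^{d_2}$ and $D^{d_1}\times X_2$ together at $q$ pairs of manifold points, with positive signs. The result $\Pi$ retracts onto $X_1\cup X_2$. So a cohomology class of $\Pi$ of degree at least $2$ is determined by its restrictions to $X_1$ and $X_2$.

Let $\tau_i\in H^*(\Pi,\partial\Pi)$ be dual to the framed submanifold $X_i$. The class $\tau_2$ restricts to zero on $X_2$ and to $q$ times the orientation class on $X_1$. The symmetric statement holds for $\tau_1$. Hence $c(\Pi)$ is the image of the relative class
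$$
\beta=(v_1\tau_2+v_2\tau_1)/q.
$$
It follows that $\partial\Pi$ is flat. Its dimension is $4k-1\ge7$. By Proposition~\ref{flat} it bounds a flat $\Q$-manifold $W$. Put $M=\Pi\cup(-W)$ and extend the classes $\tau_i$ to $M$ by zero.

We have $c(M)=\beta+\gamma$, where $\gamma$ restricts to zero on both $\Pi$ and $W$. The product of a class vanishing on $\Pi$ and a class vanishing on $W$ is zero. So $\gamma^2=\gamma\beta=0$. Also $\tau_i^2=0$ and $\langle\tau_1\tau_2,[M]\rangle=q$. The top component of $\gamma$ has coefficients in $\Q u_k$, because $k\ge2$. Therefore
$$
\ch M=\frac1q\,v_1v_2+tu_k
$$
for some $t\in\Q$. Applying $\varepsilon$, we get $\sign M=\varepsilon(v_1v_2)/q+t$. By (2), the value of $\ch$ on $M-(\sign M)T_{k,1}$ is the element (6).
\end{proof}

The image of $\ch$ is a ring containing all the generators of $A$ and all rational multiples of the elements (6). So it contains the ideal $J\subset A$ generated by these elements. Modulo $J$, any monomial $x$ of degree $4k\ge8$ in the generators equals $\varepsilon(x)u_k$, as we see by merging its factors two at a time. Hence $J\supset I_{4k}$. Since $u_k$ is in the image, so is every $a\in A_{4k}$ with $\varepsilon(a)\in\Z$.

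Now let $(a,w)$ satisfy $\varepsilon(a)=\sign w$. Choose $M$ with $\ch M=a$. Write $w-w(M)=\sum_j\langle2a_j\rangle$ with nonzero integers $a_j$. Then $\sum_j\sign a_j=0$. By (2), the disjoint union of $M$ and the spaces $T_{k,a_j}$ has the invariants $(a,w)$. This completes the proof of Theorem~\ref{main}.

\subsection{Steenrod's problem}

\begin{proof}[Proof of Theorem~\ref{steenrod}]
Bordism of $\Q$-manifolds is a homology theory~\cite[IV.3]{BRS}. Every $\Q$-manifold is a Witt space, so this theory maps to Witt bordism. Invert $2$ throughout. By Siegel's theorem~\cite{Si}, Witt bordism becomes $ko[\frac12]$, and its coefficient groups are detected by the signature. Represent the transformation by a map of spectra $\mathbf M\to ko[\frac12]$, and let $\mathbf F$ be its fibre. By Theorem~\ref{main}, this map is onto on homotopy groups. The only nonzero homotopy groups of $\mathbf F$ are
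$$
\pi_4(\mathbf F)=\Theta[\tfrac12],\qquad \pi_{4k}(\mathbf F)=I_{4k}\quad(k\ge2).
$$

The obstructions to a section lie in $H^{4k+1}(ko[\frac12];\pi_{4k}(\mathbf F))$. For $k\ge2$ these groups vanish, because the coefficients are rational and $ko$ has no rational homology in odd degrees. The map $MSO[\frac12]\to ko[\frac12]$ given by Witt bordism is an isomorphism on homotopy groups below degree $8$. So the integral homology of $ko[\frac12]$ is $\Z[\frac12]$ in degree $4$ and zero in degree $5$. Hence the group with $k=1$ vanishes too, and $\mathbf M\simeq ko[\frac12]\vee\mathbf F$.

The Postnikov invariants of $\mathbf F$ are classes of odd degree with coefficients in rational vector spaces. The rational homology of its Postnikov stages lies in degrees divisible by $4$. So these invariants vanish, and $\mathbf F$ is a wedge of Eilenberg--MacLane spectra. This proves the first claim.

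The fundamental class transformation factors through Witt bordism, which gives the necessity in the second claim. Conversely, suppose the image of $z\in H_n(K;\Z)$ comes from $ko_n(K)[\frac12]$. By the splitting, $2^rz$ is represented by a $\Q$-manifold for some $r$. An odd multiple of $z$ is represented by a smooth manifold~\cite{CF}. The representable classes form a subgroup, so $z$ is representable.
\end{proof}

\end{document}
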